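\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,esint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Porosity and Tangent Measures of Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a measure is approximated at a point by polynomial harmonic measures of unrestricted degree. We prove that it is doubling there, with homogeneous polynomial tangent measures of a single degree, if and only if it is asymptotically porous. We also remove the Harnack chain condition from the decomposition theorem for the two-phase problem of Kenig and Toro, without assuming that harmonic measure is doubling.
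\end{abstract}
\maketitle

\section{Introduction}

How much must one know about two adjacent domains $\Omega^\pm\subset\RR^n$, $n\geq3$, before their harmonic measures $\omega^\pm$ determine the infinitesimal shape of the boundary? Kenig and Toro \cite{KT} proved that if both domains are NTA and $f=d\omega^-/d\omega^+$ satisfies $\log f\in\VMO(d\omega^+)$, then every blow-up of the boundary is the zero set of a harmonic polynomial. Badger \cite{B} showed that the polynomials are homogeneous, of a degree determined by the point. The Harnack chains in an NTA domain make harmonic measure doubling \cite{JK}, and doubling is what allows one to take blow-ups. We show that doubling follows from the free boundary condition as soon as the boundary is porous.

For a harmonic function $h$, let $\omega_h=\Delta h^+=\Delta h^-$. As in \cite{B}, let $\cP_d$ consist of the measures $\omega_h$ with $h$ a non-zero harmonic polynomial of degree at most $d$ and $h(0)=0$. Let $\cF_k$ consist of those with $h$ homogeneous of degree $k$, and put $\cP=\bigcup_d\cP_d$. The main theorem of \cite{B} states that, for harmonic measure on an NTA domain,
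\begin{equation}\label{badger}
\Tan(\omega,Q)\subset\cP_d\quad\Longrightarrow\quad\Tan(\omega,Q)\subset\cF_k\ \text{ for some }k\leq d.
\end{equation}
Azzam and Mourgoglou \cite{AM} extended \eqref{badger} to Radon measures, and extended the two-phase theorem to general domains and elliptic operators. Their pointwise two-phase theorem assumes that $\Tan(\omega^+,Q)\neq\emptyset$, and their global one assumes that $\omega^+$ is doubling. Our purpose is to derive these properties instead of assuming them.

A set $E$ is \emph{$M$-porous} in an open set $W$ if each closed ball of radius $r$ in $W$ contains an open ball of radius $r/M$ that misses $E$. Let $\mu_{Q,r}$ be the blow-up of $\mu$ at $Q$ and scale $r$, normalized by $F_1(\mu_{Q,r})=1$. Here $F_1$ is the functional of Preiss \cite{P}, recalled in \S2 together with the associated distance. Writing $U_1$ for the open unit ball, set
\[
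\alpha(\nu)=\inf_{\psi\in\cP}F_1(\nu,\psi),\qquad
\pi_M(\nu)=\inf_E\int_{U_1}\min\{\dist(x,E),1-|x|\}\,d\nu,
\]
where $E$ runs over the closed sets that are $M$-porous in $U_1$. If $\spt\mu$ is $M$-porous near $Q$, then $\pi_M(\mu_{Q,r})=0$ for small $r$. We say that $\mu$ is \emph{doubling at $Q$} if $\limsup_{r\to0}\mu(B(Q,2r))/\mu(B(Q,r))<\infty$. In that case $\Tan(\mu,Q)\neq\emptyset$.

\begin{theorem}\label{T1}
Let $\mu$ be a Radon measure on $\RR^n$ and let $Q\in\spt\mu$. The following are equivalent.
\begin{enumerate}
\item[(i)] As $r\to0$, $\alpha(\mu_{Q,r})\to0$ and $\pi_M(\mu_{Q,r})\to0$ for some $M$.
\item[(ii)] $\mu$ is doubling at $Q$ and $\Tan(\mu,Q)\subset\cF_k$ for some $k\geq1$.
\end{enumerate}
If {\rm(i)} holds, then $k\leq nM$. If {\rm(ii)} holds, then {\rm(i)} holds with $M=C_nk$.
\end{theorem}

The hypotheses of \eqref{badger} imply (i), since an NTA domain has porous boundary and doubling harmonic measure. In (i), however, the degrees of the approximating polynomials are not bounded, and no tangent measure is assumed to exist. The theorem is false if $M$ may tend to infinity as $r\to0$, however slowly (Example \ref{ex}).

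Now let $\Omega^\pm$ be disjoint domains, with poles that are finite or at infinity. For a ball $B=B(x,r)$ centered on $\spt\omega^+\cap\spt\omega^-$, consider the total variation
\[
\delta(x,r)=\left|\frac{\omega^+}{\omega^+(B)}-\frac{\omega^-}{\omega^-(B)}\right|(B).
\]

\begin{theorem}\label{T2}
Let $Q\in\spt\omega^+\cap\spt\omega^-$ and suppose that $\delta(Q,r)\to0$ as $r\to0$. Then $\omega^\pm$ are doubling at $Q$ with $\Tan(\omega^+,Q)=\Tan(\omega^-,Q)\subset\cF_k$ for some $k$ if and only if $\pi_M(\omega^+_{Q,r})\to0$ for some $M$. In that case $k\leq nM$. In particular, this is so whenever $\partial\Omega^+$ is $M$-porous near $Q$.
\end{theorem}

The pointwise hypothesis in \cite{AM} is $\fint_{B(Q,r)}f\,d\omega^+\cdot\exp(-\fint_{B(Q,r)}\log f\,d\omega^+)\to1$. It implies $\delta(Q,r)\to0$ by Pinsker's inequality.

Let $\Gamma_k$ be the set of boundary points at which $\omega^+$ is doubling and has all its tangent measures in $\cF_k$. Case (A) of the next result is the decomposition in \cite[Theorem 1.3]{B} with the Harnack chain condition deleted.

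\begin{theorem}\label{T3}
Let $\Omega^\pm$ be disjoint domains with a common boundary $\partial\Omega$ and mutually absolutely continuous harmonic measures. Assume one of the following.
\begin{enumerate}
\item[(A)] $\log f\in\VMO(d\omega^+)$, and $\Omega^+$ and $\Omega^-$ satisfy the corkscrew condition.
\item[(B)] $\log f\in\VMO(d\omega^+)\cap\VMO(d\omega^-)$; for example, $\log f$ is continuous.
\end{enumerate}
Then $\bigcup_k\Gamma_k$ is exactly the set of points near which $\partial\Omega$ is porous.

If $\partial\Omega$ is $M$-porous near each of its points, as it is for some $M$ in case {\rm(A)}, then $\omega^\pm$ are locally doubling and
\[
\partial\Omega=\Gamma_1\cup\dots\cup\Gamma_d,\qquad d\leq nM.
\]
For $Q\in\Gamma_k$, every sequence $r_i\downarrow0$ has a subsequence along which $(\partial\Omega-Q)/r_i$ converges, locally in Hausdorff distance, to the zero set of a homogeneous harmonic polynomial of degree $k$. The set $\partial\Omega\setminus\Gamma_1$ is closed, is $\omega^\pm$-null, and has upper Minkowski dimension at most $n-2$.
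\end{theorem}

\begin{exam}
For every odd $k$, Lewy \cite{Le} found a homogeneous harmonic polynomial of degree $k$ on $\RR^3$, and hence on $\RR^n$, with two nodal domains. With poles at infinity, $f\equiv1$ and $0\in\Gamma_k$. The boundary is $C_nk$-porous by Lemma \ref{degree}. Thus the bound $d\leq nM$ is optimal up to a dimensional factor. \hfill$\dashv$
\end{exam}

We do not claim that the blow-up domains are NTA. We do not decide here whether porosity can fail in case (B), since Example \ref{ex} is a general measure. Nor do we decide whether porosity alone can replace the corkscrews in case (A).

Section 2 collects notation. Section 3 proves a Harnack-type inequality for harmonic functions with porous zero set, and a version of it on spherical shells that is stable under perturbation. The shell inequality is the main new tool. It is applied at a stopping radius in \S4 to prove Theorem \ref{T1}, and in \S5 to prove Theorem \ref{T2}. Section 6 treats the VMO hypotheses. Case (A) needs a separate argument there, because the usual John--Nirenberg inequality is not available until doubling is known.

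\section{Ingredients from Measure Theory and Potential Theory}

We write $B(x,r)$ and $U(x,r)$ for closed and open balls, and $B_r$, $U_r$ when $x=0$. For Radon measures $\mu$ and $\nu$, let
\[
F_r(\mu)=\int_0^r\mu(B_s)\,ds=\int(r-|x|)^+d\mu,\qquad F_r(\mu,\nu)=\sup_\varphi\Big|\int\varphi\,d(\mu-\nu)\Big|,
\]
where $\varphi\geq0$ is $1$-Lipschitz and supported in $B_r$. Then $\frac r2\mu(B_{r/2})\leq F_r(\mu)\leq r\mu(B_r)$. Moreover, $\mu_i\rightharpoonup\mu$ if and only if $F_r(\mu_i,\mu)\to0$ for all $r$ \cite[Lemma 14.13]{M}.

Put $T_{x,r}[\mu](E)=\mu(x+rE)$ and, for $x\in\spt\mu$, $\mu_{x,r}=T_{x,r}[\mu]/F_1(T_{x,r}[\mu])$. The cone $\Tan(\mu,x)$ consists of the non-zero weak limits of $c_iT_{x,r_i}[\mu]$ with $c_i>0$ and $r_i\downarrow0$. If $\nu\in\Tan(\mu,x)$ and $0\in\spt\nu$, then $\Tan(\nu,0)\subset\Tan(\mu,x)$ \cite[Lemma 2.6]{B}.

\begin{lemma}\label{porlim}
If $\nu_i\rightharpoonup\nu$ in $U_1$ and $\pi_M(\nu_i)\to0$, then $\spt\nu$ is $M$-porous in $U_1$.
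\end{lemma}
\begin{proof}
Take nearly optimal sets $E_i$. Along a subsequence, $\min\{\dist(\cdot,E_i),1\}$ converges uniformly on $B_1$ to a function $\varphi$. The holes of $E_i$ pass to the limit, so $\{\varphi=0\}$ is $M$-porous in $U_1$. This set carries $\nu$.
\end{proof}

A non-zero harmonic function $h$ changes sign near each of its zeros, so $\spt\omega_h=\{h=0\}$. We will use the gradient estimate
\begin{equation}\label{grad}
|\nabla h(z)|\leq n|h(z)|/\rho\qquad\text{if $h$ is harmonic and has no zero in }U(z,\rho).
\end{equation}

\begin{lemma}\label{cpt}
Let $v_i,w_i\geq0$ be subharmonic in an open ball $U$ and bounded in $L^1(U)$. Suppose that $v_iw_i=0$ a.e.\ and $|\Delta(v_i-w_i)|(U)\to0$. Then along a subsequence $v_i\to h^+$ and $w_i\to h^-$ in $L^1_{\rm loc}(U)$ for some harmonic $h$, and $\Delta v_i\rightharpoonup\omega_h$.
\end{lemma}
\begin{proof}
By compactness of subharmonic functions, we may assume that $v_i\to v$ and $w_i\to w$ in $L^1_{\rm loc}$ and a.e. Then $vw=0$ a.e.\ and $h=v-w$ is harmonic.
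\end{proof}

Let $I_v(s)=\fint_{\partial B_s}|v|$. If $v\geq0$ is subharmonic, Jensen's formula reads
\begin{equation}\label{jensen}
I_v(s)=I_v(s')+c_n\int_{s'}^s\Delta v(B_t)\,t^{1-n}dt\qquad(0<s'<s).
\end{equation}
In particular, $I_v$ is nondecreasing and $I_v(s)\geq c_ns^{1-n}F_s(\Delta v)$.

\begin{lemma}\label{IF}
If $h$ is harmonic near $B_s$ and $h(0)=0$, then $I_h(s)\approx s^{1-n}F_s(\omega_h)$, with dimensional constants.
\end{lemma}
\begin{proof}
Interior estimates give $I_h(\theta s)\leq\frac12I_h(s)$ for some $\theta=\theta(n)$. Apply \eqref{jensen} to $|h|$ with $s'=\theta s$.
\end{proof}

\begin{lemma}\label{fat}
Let $v\geq0$ be subharmonic near $B(x,r)$ and vanish on a proportion $\beta>0$ of $B(x,r/2)$. Then $\sup_{B(x,r/2)}v\leq C_n\beta^{-1}r^{2-n}\Delta v(B(x,r))$.
\end{lemma}
\begin{proof}
In $U(x,r)$ write $v=H-G$, with $H$ harmonic and $G$ the Green potential of $\Delta v$. The average of $G$ over $B(x,r/2)$ is at most $Cr^{2-n}\Delta v(B(x,r))$, and $H=G$ where $v=0$. Apply Harnack's inequality to $H\geq v\geq0$.
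\end{proof}

\section{Inequalities for Functions with Porous Zero Sets}

\begin{lemma}\label{degree}
The zero set of a non-zero polynomial of degree at most $k$ is $C_nk$-porous in $\RR^n$. If a non-zero homogeneous harmonic polynomial of degree $k$ has a zero set that is $M$-porous in $U_1$, then $k\leq nM$.
\end{lemma}
\begin{proof}
By Wongkew's theorem \cite{W}, the points of a unit ball within distance $t\leq1/k$ of the zero set have volume at most $C_nkt$. This gives the first claim. For the second, take a hole $U(z,1/2M)\subset B_{1/2}$. By \eqref{grad}, $k|h(z)|=|z\cdot\nabla h(z)|\leq nM|h(z)|$.
\end{proof}

The next proof rescales at a weighted maximum, as in the Wiman--Valiron method \cite{H}. Logunov \cite{Lo} also finds many zeros near a maximum of a rapidly growing harmonic function.

\begin{prop}\label{WV}
There is $A_0=A_0(n,M)$ such that $\sup_{B_{15/16}}|h|\leq A_0\sup_{B_{1/8}}|h|$ whenever $h$ is harmonic in $U_1$ and $\{h=0\}$ is $M$-porous in $U_1$. Consequently, an entire harmonic function whose zero set is porous in $\RR^n$ is a polynomial.
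\end{prop}
\begin{proof}
Suppose that $h_i$ violates the inequality with constant $e^{32i}$. Let $R=31/32$ and $\psi_i(x)=i/(R-|x|)$, and let $x_i$ maximize $|h_i|e^{-\psi_i}$ on $U_R$. The maximum exceeds $\sup_{B_{1/8}}|h_i|$, so $|x_i|>1/8$. After a rotation, $x_i=|x_i|e_1$. Put $\rho_i=(R-|x_i|)^2/i$. Then
\[
\psi_i(x_i+\rho_iy)-\psi_i(x_i)\to y_1\quad\text{locally uniformly in }y.
\]
Hence a subsequence of $h_i(x_i+\rho_iy)/h_i(x_i)$ converges to an entire harmonic function $g$ with $g(0)=1$ and $|g|\leq e^{y_1}$. Each zero of $g$ is a limit of zeros of these functions, so $\{g=0\}$ is $M$-porous in $\RR^n$.

The bounded function $w=e^{-y_1}g$ solves $\Delta w+2\partial_1w+w=0$. Its Fourier transform is therefore supported in $\{\xi_1=0,\ |\xi|=1\}$, so $w$ is a polynomial in $y_1$. Being bounded, $w$ is independent of $y_1$. Thus $\partial_1g=g$. By \eqref{grad}, every ball of radius greater than $n$ contains a zero of $g$, which contradicts porosity.

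Applied on large balls, the inequality gives polynomial growth. This proves the last claim.
\end{proof}

In the rest of this section $u=v-w$, where $v,w\geq0$ are subharmonic and $vw=0$ a.e.

\begin{lemma}\label{local}
There is $A=A(n,M)$ such that for every $\eta>0$,
\[
\int_{B_{15/16}}|u|\leq A\int_{B_{1/4}}|u|+\eta\int_{U_1}|u|+C(n,M,\eta)\big(|\Delta u|(U_1)+\pi_M(\Delta v)\big).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{WV} and the mean value property, we can choose $A$ so that $\int_{B_{15/16}}|h|\leq\frac A2\int_{B_{1/4}}|h|$ for all harmonic $h$ with $M$-porous zero set in $U_1$. Suppose that $u_i$ violates the lemma with $C=i$, and normalize $\int_{B_{15/16}}|u_i|=1$. Then $\int_{U_1}|u_i|\leq1/\eta$, $|\Delta u_i|(U_1)\to0$ and $\pi_M(\Delta v_i)\to0$. Lemma \ref{cpt} gives a harmonic limit $h$ with $1=\int_{B_{15/16}}|h|\geq A\int_{B_{1/4}}|h|$. Its zero set is $M$-porous by Lemma \ref{porlim}, a contradiction.
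\end{proof}

\begin{prop}[Shell inequality]\label{shell}
There is $A_1=A_1(n,M)$ with the following property. Suppose that $v,w$ are defined near $B_T$, that $E$ is closed and $M$-porous in $U_T$, and that $0<\rho\leq T$. Then for every $\eta>0$,
\begin{multline*}
I_u(T-\tfrac18\rho)\leq A_1I_u(T-\tfrac34\rho)+\eta I_u(T)\\
+C(n,M,\eta)T^{1-n}\Big(\rho\,|\Delta u|(B_T)+\int_{B_T}\min\{\dist(x,E),T-|x|\}\,d\Delta v\Big).
\end{multline*}
\end{prop}
\begin{proof}
Apply Lemma \ref{local} in $U(z,\rho)$, where $|z|=T-\rho$, and average over all rotations of $z$. The average of $\int_{B(z,a\rho)}|u|$ is $\int_{B(z,a\rho)}I_u(|y|)\,dy$, and $I_u=I_v+I_w$ is nondecreasing. The ball $B(z,15\rho/16)$ contains a ball of radius $\rho/32$ on which $|y|\geq T-\rho/8$, while $|y|\leq T-3\rho/4$ on $B(z,\rho/4)$. This accounts for the three terms involving $I_u$.

After division by $\rho^n$, the error terms in $U(z,\rho)$ are at most a constant times
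\[
\rho^{2-n}|\Delta u|(U(z,\rho))+\rho^{1-n}\int_{U(z,\rho)}\min\{\dist(x,E),\rho-|x-z|\}\,d\Delta v.
\]
Now $\rho-|x-z|\leq T-|x|$, and a given point lies in $U(z,\rho)$ for at most a proportion $C(\rho/T)^{n-1}$ of the rotations.
\end{proof}

\section{Porous Polynomial Blow-ups are Homogeneous}

We first show that homogeneity follows once vanishing to infinite order is excluded. This step is close to \cite{B} and \cite{AM}, and the choice of the least degree is taken from \cite{B}. We use a three-radii argument in place of the connectedness of tangent measures \cite{P,KPT}, because we need estimates at nearby points.

\begin{defn}
Let $Q\in X\subset\spt\mu$. We say that $\mu$ has \emph{harmonic limits along $X$ at $Q$} if the following holds. Whenever $x_i\in X$, $x_i\to Q$, $r_i\to0$ and $\mu_{x_i,r_i}\rightharpoonup\nu$ in $U_1$, we have $\nu=\omega_h$ in $U_{1/20}$ for some harmonic $h$ with $h(0)=0$. We allow $h\equiv0$. We say that $\mu$ has \emph{finite order} at $Q$ if $\limsup_{r\to0}r^{-N}\mu(B(Q,r))>0$ for some $N$.
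\end{defn}

Write $F(x,r)=\int_0^r\mu(B(x,s))\,ds$. This is continuous in $x$.

\begin{prop}\label{homog}
Suppose that $\mu$ has finite order at $Q$ and harmonic limits along $X$ at $Q$. Then there is $k\geq1$ such that:
\begin{enumerate}
\item[(a)] for some $C$ and $r_1>0$, all $x\in X$ near $Q$ and all $0<r\leq R\leq r_1$,
\[F(x,R)\leq C(R/r)^{n+k-1/2}F(x,r);\]
\item[(b)] every weak limit of $\mu_{x_i,r_i}$, with $x_i\in X$, $x_i\to Q$ and $r_i\to0$, belongs to $\cP_k$;
\item[(c)] $\emptyset\neq\Tan(\mu,Q)\subset\cF_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an integer $m\geq1$, let $q=n+m-\frac12$, and let $\tau=\tau(n,m)$ be large. Call $(x,r)$ \emph{$m$-good} if $F(x,r/\tau)>\tau^{-q}F(x,r)$.

\emph{Step 1: for $x\in X$ near $Q$ and $r$ small, if $(x,r)$ is $m$-good then so is $(x,r/\tau)$.} Otherwise we obtain a limit $\nu$, equal to $\omega_h$ in $U_{1/20}$, with $F_1(\nu)\leq1$, $F_{1/\tau}(\nu)\geq\tau^{-q}$ and $F_{1/\tau^2}(\nu)\leq\tau^{-q}F_{1/\tau}(\nu)$. By Lemma \ref{IF},
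\begin{equation}\label{three}
I_h(1/40)\leq C,\qquad I_h(\tau^{-1})\geq c\tau^{-m-1/2},\qquad I_h(\tau^{-2})\leq C\tau^{-m-1/2}I_h(\tau^{-1}).
\end{equation}
Let $p$ be the Taylor polynomial of $h$ of degree $m$. Then $|h-p|\leq C_m|x|^{m+1}$ on $B_{1/80}$. Equivalence of norms on harmonic polynomials of degree at most $m$ gives $I_p(\tau^{-2})\geq c_m\tau^{-m}I_p(\tau^{-1})$. For large $\tau$, the second inequality in \eqref{three} makes the Taylor remainders negligible, so $I_h(\tau^{-2})\geq\frac12c_m\tau^{-m}I_h(\tau^{-1})$. This contradicts the third inequality.

\emph{Step 2: if $(Q,r)$ is $m$-good for arbitrarily small $r$, then {\rm(a)} and {\rm(b)} hold with $k=m$.} Choose a small $r_1$ such that $(Q,r_1)$ is $m$-good. By continuity, $(x,r_1)$ is $m$-good for $x\in X$ near $Q$. Iterating Step 1 gives (a).

A limit $\nu$ as in (b) therefore has $F_1(\nu)=1$ and $F_s(\nu)\leq Cs^q$ for $s\geq1$. Using the radii $20Rr_i$, we find that $\nu=\omega_{h_R}$ in $U_R$, with $h_R$ harmonic and $h_R(0)=0$. Lemma \ref{IF} gives $I_{h_R}(s)\leq Cs^{m+1/2}$ for $1\leq s<R$. As $R\to\infty$, a subsequence of $h_R$ converges to a harmonic polynomial $h$ of degree at most $m$, and $\nu=\omega_h$.

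\emph{Step 3.} If $(Q,r)$ fails to be $m$-good for all small $r$, then $F(Q,r)\leq Cr^q$. Since $\mu$ has finite order, Step 2 applies for some $m$. Thus $\mu$ is doubling at $Q$ and $\emptyset\neq\Tan(\mu,Q)\subset\cP_m$. If $\omega_h\in\Tan(\mu,Q)$ and $h_j$ is the lowest non-zero homogeneous part of $h$, then $\omega_{h_j}\in\Tan(\omega_h,0)\subset\Tan(\mu,Q)$.

Let $k$ be least such that $\Tan(\mu,Q)$ meets $\cF_k$. For $\nu\in\cF_k$, $F_r(\nu)$ is proportional to $r^{n+k-1}$. Hence $(Q,r)$ is $k$-good for arbitrarily small $r$, and Step 2 gives (a), (b) and $\Tan(\mu,Q)\subset\cP_k$. By the minimality of $k$, none of the corresponding polynomials has a term of degree less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (ii). Every sequence $\mu_{Q,r_i}$ with $r_i\to0$ has a subsequence that converges to some $\nu\in\cF_k$. The support of $\nu$ is $C_nk$-porous by Lemma \ref{degree}. This gives (i).

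Assume (i), take $Q=0$, and write $F(s)=F_s(\mu)$. We will choose $K$ large, then $\eta$ small, then $\e$ small. Let $r$ be so small that $\alpha(\mu_{0,s})<\e$ and $\pi_M(\mu_{0,s})<\e$ for all $s\leq r$. Put $t_j=(1-2^{-j})r$. Since $F(t_{j+1})/F(t_j)\to1$, there is a least $j\geq1$ with $F(t_{j+1})\leq KF(t_j)$. We claim that $j=1$.

Suppose that $j\geq2$, so that $F(t_{j-1})<F(t_j)/K$. Put $T=t_{j+1}$ and $\rho=4(T-t_j)$. Then $T-\frac34\rho=t_{j-1}\geq r/2$ and $T-\frac18\rho>t_j$. Choose $\omega_h\in\cP$, and a closed set $E$ that is $M$-porous in $U_T$, such that
\[
F_T(\mu,\omega_h)\leq\e F(T),\qquad\int\varphi\,d\mu\leq\e F(T),\qquad\varphi(x)=\min\{\dist(x,E),(T-|x|)^+\}.
\]
Then $\int\varphi\,d\omega_h\leq2\e F(T)$, and $|F_s(\omega_h)-F(s)|\leq\e F(T)$ for $s\leq T$. Apply Proposition \ref{shell} to $h=h^+-h^-$, use Lemma \ref{IF}, and divide by $T^{1-n}F(t_j)$. The result is
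\begin{equation}\label{absurd}
1\leq C_nA_1/K+C_n\eta K+C(n,M,\eta)K\e,
\end{equation}
which is false for a suitable choice of $K$, $\eta$ and $\e$. Hence $F(3r/4)\leq KF(r/2)$ for all small $r$. So $\mu$ is doubling at $0$ and has finite order there.

Next suppose that $\mu_{0,r_i}\rightharpoonup\nu$ in $U_1$. Take $\omega_{h_i}\in\cP$ with $F_1(\mu_{0,r_i},\omega_{h_i})\to0$. By Lemma \ref{IF}, $I_{h_i}(1)$ is bounded. A subsequence of $h_i$ therefore converges in $U_1$ to a harmonic $h$ with $h(0)=0$, and $\nu=\omega_h$. Proposition \ref{homog} with $X=\{0\}$ now gives (ii). Finally, $k\leq nM$ by Lemmas \ref{porlim} and \ref{degree}.
\end{proof}

\begin{exam}\label{ex}
Let $M(r)\to\infty$ as $r\to0$. We construct a measure $\mu$ with $0\in\spt\mu$ such that $\alpha(\mu_{0,r})\to0$ and $\pi_{M(r)}(\mu_{0,r})\to0$, but $\Tan(\mu,0)=\emptyset$.

Write $x_1+ix_2=te^{i\theta}$ with $0\leq\theta<2\pi$, and fix a non-zero $\chi\geq0$ in $C_c^\infty(0,2\pi)$. For large real $s$, let $v_s=t^s\chi(\theta)(\sin s\theta)^+$. Then $\Delta v_s=\nu_s+O(st^{s-2})\,dx$, where $\nu_s$ has density $st^{s-1}\chi(\theta)$ on the half-hyperplanes $\theta\in\pi\mathbb Z/s$. With $V=\int_{B_1}t^sdx\approx s^{-n/2}$, we have $\nu_s(B_1)\approx s^2V$ and $F_1(\nu_s)\approx sV$.

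Let $k=\lfloor s\rfloor$, expand $e^{i(s-k)\theta}\chi(\theta)=\sum c_me^{im\theta}$, and put
\[
h_s=\operatorname{Im}\sum_{|m|\leq k/2}c_m(x_1+ix_2)^{k+m}.
\]
Since $|c_m|\leq C(1+|m|)^{-4}$, we have $|h_s^+-v_s|\leq Cs^{-1}t^{s/4}$ on $B_{1+1/s}$. Thus $\int_{B_{1+1/s}}|h_s^+-v_s|\leq CV/s$ and $\omega_{h_s}(B_{1+1/2s})\leq Cs^2V$. Mollifying the test functions at scale $b=s^{-3/2}$ gives
\[
F_1(\omega_{h_s},\nu_s)\leq C\big(bs^2V+V/(sb)+V\big)\leq Cs^{-1/2}F_1(\nu_s).
\]

In polar coordinates, $\nu_s$ is a multiple of $\varrho^{n+s-3}d\varrho\otimes\sigma_s$, where the probability measures $\sigma_s$ on the sphere depend weakly continuously on $s$. Let $s(\varrho)$ increase continuously to $\infty$ as $\varrho\downarrow0$. On $B_1$ define
\[
\mu=W(\varrho)\,d\varrho\otimes\sigma_{s(\varrho)},\qquad\varrho W'(\varrho)/W(\varrho)=n+s(\varrho)-3.
\]
For $s(r)$ in a fixed compact range, $\mu_{0,r}$ is as close as we please to $\nu_{s(r)}/F_1(\nu_{s(r)})$ in the distance $F_1$, provided $s$ is nearly constant on $[ar,r]$ for a small enough $a$. So this distance tends to zero if $s$ grows slowly enough. Then $\alpha(\mu_{0,r})\to0$. By Lemma \ref{degree}, $\spt\nu_s$ is $Cs$-porous, and we may arrange that $Cs(r)\leq M(r)$ for small $r$. Hence $\pi_{M(r)}(\mu_{0,r})\to0$. However, $\mu(B_{2r})/\mu(B_r)\to\infty$, so there is no tangent measure at $0$. \hfill$\dashv$
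\end{exam}

\section{Blow-ups on General Two-sided Domains}

Let $u^\pm$ be the Green functions of $\Omega^\pm$, extended by zero. For a pole at infinity, $u^\pm$ is a positive harmonic function that vanishes continuously on the boundary. Away from the poles, $u^\pm$ have locally bounded subharmonic representatives, with $\Delta u^\pm=\omega^\pm$ and $u^+u^-=0$ a.e. All balls below stay away from the poles. Multiplying $u^+$ or $u^-$ by a constant does not affect our hypotheses.

Put $\Sigma=\spt\omega^+\cap\spt\omega^-$. If the domains have a common boundary $\partial\Omega$, then $\Sigma=\partial\Omega$, because a non-negative harmonic function on a ball cannot vanish on an open subset without vanishing identically.

The estimate
\begin{equation}\label{cfms}
\sup_{B(x,r/2)}u^\pm\leq Cr^{2-n}\omega^\pm(B(x,r))
\end{equation}
usually requires a thick complement. Here it follows from the two-phase condition, by an iteration of De Giorgi type.

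\begin{lemma}\label{notent}
If $x\in\Sigma$ and $\delta(x,s)\leq2^{-n-1}$ for all $s\leq r$, then \eqref{cfms} holds with $C=C_n$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $u^+$. Take $x=0$ and $r=1$, write $m^\pm(s)=\omega^\pm(B_s)$, and normalize $m^+(1)=1$. Suppose that $L=\sup_{B_{1/2}}u^+$ is large. In $U_1$ write $u^+=H-G$ as in Lemma \ref{fat}. Then $H\geq cL$ on $B_{7/8}$. Let $s_j=\frac12+2^{-j-1}$. We show by induction that $m^+(s_j)\leq2^{-nj}$. This gives $m^+(1/2)=0$, contrary to $0\in\Sigma$.

Assume the bound for all indices up to $j$. Let $d=s_j-s_{j+1}$ and $y\in B_{s_{j+1}}$. For $i<j$, the shell $B_{s_i}\setminus B_{s_{i+1}}$ is at distance at least $2^{-i-4}$ from $B(y,d/2)$. Hence
\[
\fint_{B(y,d/2)}G\leq C\sum_{i\leq j}2^{i(n-2)}m^+(s_i)\leq C.
\]
So $u^+$ vanishes on at most a proportion $C/L$ of $B(y,d/2)$, and $u^-$ is positive on at most this proportion. By Lemma \ref{fat},
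\[
\omega^-(B(y,d/4))\leq Cd^{-2}\int_{B(y,d/2)}u^-\leq\frac CL\,\omega^-(B(y,d)).
\]
Summing over a cover with bounded overlap gives $m^-(s_{j+1})\leq(C/L)m^-(s_j)$. Therefore $m^+(s_{j+1})\leq(C/L+2^{-n-1})m^+(s_j)$. This completes the induction when $L\geq C_n$.
\end{proof}

The following compactness statement is a variant of the blow-up procedures in \cite{KT,AMTV,AM}.

\begin{lemma}\label{blow}
Let $x_i\in\Sigma$, $x_i\to Q$, $r_i\to0$ and $a_i^\pm>0$. Put
\[
\omega_i^\pm=a_i^\pm T_{x_i,r_i}[\omega^\pm],\qquad u_i^\pm(y)=a_i^\pm r_i^{n-2}u^\pm(x_i+r_iy).
\]
Suppose that $\omega_i^+(B_s)$ is bounded, that $|\omega_i^+-\omega_i^-|(B_s)\to0$, and that \eqref{cfms} holds uniformly at the points $x_i$ for small radii. Then along a subsequence $u_i^\pm\to h^\pm$ in $L^1_{\rm loc}(U_{s/2})$ and $\omega_i^\pm\rightharpoonup\omega_h$ in $U_{s/2}$, where $h$ is harmonic and $h(0)=0$.

If \eqref{cfms} holds uniformly at all points of $\Sigma$ near $Q$, then $h$ vanishes at every limit point in $U_{s/2}$ of the sets $(\Sigma-x_i)/r_i$.
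\end{lemma}
\begin{proof}
By \eqref{cfms}, the functions $u_i^\pm$ are bounded on $B_{s/2}$, so Lemma \ref{cpt} applies. Suppose that $y_i\to y\in U_{s/2}$ and that \eqref{cfms} holds uniformly at the points $x_i+r_iy_i$. For small $t$ we obtain $\fint_{B(y,t/4)}|h|\leq Ct^{2-n}\omega_h(B(y,2t))$. If $h(y)\neq0$, the right side vanishes for small $t$, which is impossible. This proves both $h(0)=0$ and the last assertion.
\end{proof}

\begin{cor}\label{hl}
If $Q\in X\subset\Sigma$ and $\delta(x,r)\to0$ as $X\ni x\to Q$ and $r\to0$, then $\omega^+$ has harmonic limits along $X$ at $Q$.
\end{cor}
\begin{proof}
We have $\omega^+_{x,r}(B_{1/2})\leq2$. Apply Lemmas \ref{notent} and \ref{blow} with $s=1/2$, choosing $a_i^-$ so that $\omega_i^-(B_{1/2})=\omega_i^+(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity is part of Theorem \ref{T1}. For sufficiency, take $Q=0$ and $m^\pm(s)=\omega^\pm(B_s)$. Lemma \ref{notent} gives $I_{u^\pm}(s/4)\leq Cs^{2-n}m^\pm(s/2)$ for small $s$. So by \eqref{jensen},
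\begin{equation}\label{IF2}
I_{u^\pm}(s)\approx s^{1-n}F_s(\omega^\pm).
\end{equation}

Let $K\geq8$ and $\e\leq1/K$. Let $r$ be so small that $\delta(0,s)<\e$ and $\pi_M(\omega^+_{0,s})<\e$ for all $s\leq r$. With $t_j=(1-2^{-j})r$, let $j\geq1$ be least such that $m^+(t_{j+1})\leq Km^+(t_j)$. Suppose that $j\geq2$. Put $T=t_{j+1}$, $d=T-t_j$ and $m=m^+(t_j)$. Normalize $u^-$ so that $m^-(T)=m^+(T)$, and let $u=u^+-u^-$. The bound on $\delta$ gives
\[
|\Delta u|(B_T)\leq\e Km,\qquad m^-(t_j)\leq2m,\qquad m^\pm(t_i)\leq\tfrac2Km^\pm(t_{i+1})\quad(1\leq i<j).
\]
Consequently,
\[
F_{t_{j-1}}(\omega^\pm)\leq\sum_{i=1}^{j-1}2^{-i}r\,m^\pm(t_i)\leq\frac{Cdm}K,\qquad F_T(\omega^\pm)\leq CKdm,\qquad F_{T-d/2}(\omega^+)\geq\frac{dm}2.
\]
Apply Proposition \ref{shell} with $\rho=4d$, and with $E$ nearly optimal for $\pi_M(\omega^+_{0,T})$. Use \eqref{IF2} and divide by $T^{1-n}dm$. We obtain \eqref{absurd}, which is false for suitable $K$, $\eta$ and $\e$. Thus $j=1$ for all small $r$, and $\omega^+$ is doubling at $0$.

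By Corollary \ref{hl} and Proposition \ref{homog}, $\Tan(\omega^+,0)\subset\cF_k$ for some $k$. Lemmas \ref{porlim} and \ref{degree} give $k\leq nM$. Since $\delta(0,r)\to0$, the measure $\omega^-$ is also doubling at $0$ and has the same tangent measures.
\end{proof}

\begin{prop}\label{structure}
Suppose that $\Omega^\pm$ have a common boundary $\partial\Omega$ and that $\delta(x,r)\to0$ as $r\to0$, locally uniformly in $x\in\partial\Omega$. Then all the conclusions of Theorem \ref{T3} hold.
\end{prop}
\begin{proof}
If $\partial\Omega$ is $M$-porous near $Q$, then $Q\in\Gamma_k$ for some $k\leq nM$, by Theorem \ref{T2}.

Now let $Q\in\Gamma_k$. By Corollary \ref{hl}, Proposition \ref{homog} applies with $X=\partial\Omega$. Part (a) shows that $\omega^+$, and hence $\omega^-$, is uniformly doubling near $Q$. It also shows that all nearby boundary points lie in $\Gamma_1\cup\dots\cup\Gamma_k$. In particular, $\Gamma_1$ is relatively open.

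Let $x_i\in\partial\Omega$, $x_i\to Q$ and $r_i\to0$. By part (b), a subsequence of $\omega^+_{x_i,r_i}$ converges to some $\omega_h\in\cP_k$, and $\omega_h\in\cF_k$ if $x_i\equiv Q$. Weak convergence shows that each zero of $h$ is a limit of points of $(\partial\Omega-x_i)/r_i$. Lemma \ref{blow}, applied for every $s$, shows that there are no other limit points. So these sets converge to $\{h=0\}$ locally in Hausdorff distance.

If $\partial\Omega$ were not porous near $Q$, we could choose $x_i$ and $r_i$ so that this limit contains a ball. That is impossible, and the characterization of $\bigcup_k\Gamma_k$ follows.

Finally, suppose that $\partial\Omega$ is $M$-porous near each of its points. We have shown that $\partial\Omega$ is locally bilaterally well approximated by zero sets of harmonic polynomials of degree at most $nM$. By \cite[Theorem 1.1]{BET}, the non-flat points of such a closed set have upper Minkowski dimension at most $n-2$.

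For the statement on measure we argue as in \cite[\S6]{B}. At $\omega^\pm$-a.e.\ $Q$, the cone $\Tan(\omega^\pm,Q)$ is invariant under translation to any point of the support of one of its members \cite[Theorem 14.16]{M}. Translating to a zero of $h$ at which $\nabla h\neq0$ shows that $Q\in\Gamma_1$.
\end{proof}

\section{Vanishing Mean Oscillation without Doubling}

From now on, $\Omega^\pm$ are as in Theorem \ref{T3}. Write $\mu=\omega^+$, $g=\log f$ and $g_B=\fint_Bg\,d\mu$. By $g\in\VMO(d\mu)$ we mean that $\fint_{B(x,r)}|g-g_{B(x,r)}|\,d\mu\to0$ as $r\to0$, locally uniformly in $x\in\partial\Omega$. The definition in \cite{B} implies this. We must show that (A) and (B) each imply the hypothesis of Proposition \ref{structure}.

Harmonic measure does not charge polar sets, and two distinct spheres meet in a polar set. So only countably many spheres have positive measure. Thus almost every $x$ is \emph{typical}, by which we mean that the measures $\omega^\pm(B(x,r))$ and the averages of $g$ over $B(x,r)$ are continuous in $r$, and that these averages tend to $g(x)$ as $r\to0$.

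\begin{lemma}\label{caseB}
In case {\rm(B)}, $\delta(x,r)\to0$ locally uniformly.
\end{lemma}
\begin{proof}
Let $x$ be typical. Suppose that both mean oscillations are at most a small $\e$ on $B=B(x,r)$ for all $r\leq r_0$. Let $a^\pm$ be the $\omega^\pm$-average of $g$ on $B$, and let $S^\pm=\{y\in B:|g(y)-a^\pm|\leq\sqrt\e\}$. Then $\omega^\pm(B\setminus S^\pm)\leq\sqrt\e\,\omega^\pm(B)$. If $S^+$ and $S^-$ are disjoint, then
\[
\tfrac12\omega^-(B)\leq\omega^-(S^-)\leq e^{a^-+1}\sqrt\e\,\omega^+(B),\qquad
\tfrac12\omega^+(B)\leq\omega^+(S^+)\leq e^{1-a^+}\sqrt\e\,\omega^-(B).
\]
Multiplying these shows that $|a^+-a^-|>1$. Thus $|a^+-a^-|\leq1$ implies $|a^+-a^-|\leq2\sqrt\e$. By continuity in $r$, the latter holds for all $r\leq r_0$.

So $|g-a^+|\leq3\sqrt\e$ outside a proportion $\sqrt\e$ of $B$, for each of the two measures. This gives $\delta(x,r)\leq C\sqrt\e$. An arbitrary center $x$ is handled by using the balls $B(x_i,r+|x-x_i|)$, with $x_i$ typical and $x_i\to x$.
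\end{proof}

We turn to case (A). The corkscrew condition with constant $M_0$ says that, for $x\in\partial\Omega$ and small $r$, the domain contains a ball of radius $r/M_0$ centered in $B(x,r)$. We use two consequences of it. First, $\partial\Omega$ is locally $4M_0$-porous. Second, by Lemma \ref{fat}, \eqref{cfms} holds uniformly on $\partial\Omega$ for small radii.

The next lemma is a substitute for the John--Nirenberg inequality. See \cite{MMNO} for that inequality and its limitations for non-doubling measures.

\begin{lemma}\label{JN}
There is $\e_1(n)>0$ with the following property. Let $B=B(y,r)$, $a\in\RR$, $A\geq0$ and $m>0$. Suppose that each $x\in2B\cap\partial\Omega$ is the center of a ball $B_x$ of radius at least $r$ such that
\[
\mu(B_x)\leq m,\qquad|g_{B_x}-a|\leq A,
\]
and that $g$ has mean oscillation at most $\e\leq\e_1$ on every ball $B(x,s)\subset B_x$. Then $\int_Be^{2|g-a|}d\mu\leq C_ne^{2A}m$.
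\end{lemma}
\begin{proof}
Take $a=0$ and $r=1$. For typical $x\in2B$ and $s\leq1$, join $B(x,s)$ to $B_x$ by concentric balls whose consecutive measures have ratio at most $e$. This gives
\begin{equation}\label{chain}
|g_{B(x,s)}|\leq A+3\e+3\e\log\big(m/\mu(B(x,s))\big).
\end{equation}
Let $E_j=\{x\in B(y,1+2^{-j}):|g(x)|>A+1+j\}$ and $d=2^{-j-1}$. Let $x\in E_{j+1}$ be typical.

If $|g_{B(x,d)}|\geq A+\frac32+j$, then \eqref{chain} gives $\mu(B(x,d))\leq me^{-(j+1)/3\e}$. The points of this kind are covered by $C2^{jn}$ such balls.

Otherwise $|g_{B(x,s)}|=A+\frac32+j$ for some $s<d$. By Chebyshev's inequality, all but a proportion $2\e$ of $B(x,s)$ lies in $E_j\setminus E_{j+1}$. Hence $\mu(B(x,s)\cap E_{j+1})\leq4\e\mu(B(x,s)\cap E_j)$.

By Besicovitch's covering theorem, for small $\e$ we conclude that
\[
\mu(E_{j+1})\leq C\e\mu(E_j)+Ce^{-3j}m.
\]
Also $\mu(E_0)\leq\mu(2B)\leq Cm$. Therefore $\mu(E_j)\leq Ce^{-3j}m$, and the lemma follows.
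\end{proof}

\begin{cor}\label{dblball}
Assume {\rm(A)}. Let $B_i=B(x_i,r_i)$, where $x_i\in\partial\Omega$, $x_i\to Q$ and $r_i\to0$. If $\mu(5B_i)/\mu(B_i)$ is bounded, then $\fint_{B_i}|fe^{-g_{B_i}}-1|\,d\mu\to0$, and so $\delta(x_i,r_i)\to0$. Moreover, $\mu$ has harmonic limits along $\partial\Omega$ at every point.
\end{cor}
\begin{proof}
Apply Lemma \ref{JN} with $B_x=B(x,3r_i)$, $a=g_{B_i}$ and $m=\mu(5B_i)$. It shows that $fe^{-g_{B_i}}$ is bounded in $L^2$ of the normalized measure on $B_i$. It tends to $1$ in measure, and hence in $L^1$.

Next suppose that $\mu_{x_i,r_i}\rightharpoonup\nu$ in $U_1$. If $\nu(U_{1/20})=0$, take $h\equiv0$. Otherwise the first part applies to $B(x_i,r_i/10)$, and Lemma \ref{blow} with $s=1/10$ gives $h$.
\end{proof}

It remains to rule out vanishing to infinite order. We find a sphere near which the boundary has an empty tube on its inner side. Harnack's inequality along the tube then forces $f$ to be too large at the far end.

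\begin{prop}\label{finite}
In case {\rm(A)}, $\mu$ has finite order at every point of $\partial\Omega$.
\end{prop}
\begin{proof}
Suppose that $\mu$ does not have finite order at $0\in\partial\Omega$. Fix a small $r_0$. For large $\lambda$, let $T$ maximize $t^{-\lambda}\mu(B_t)$ on $(0,r_0]$. Then $T\to0$ as $\lambda\to\infty$. Dilate so that $T$ becomes $\lambda$, and multiply $u^\pm$ by constants so that $\mu(B_\lambda)=1$ and $g_{B_\lambda}=0$. Then
\begin{equation}\label{exp}
\mu(B_t)\leq(t/\lambda)^\lambda\leq e^{t-\lambda}\qquad(0<t\leq10\lambda).
\end{equation}
On balls in $B_{10\lambda}$ centered on $\partial\Omega$, the mean oscillation of $g$ is at most $\e$, where $\e\to0$ as $\lambda\to\infty$. Constants below are independent of $\lambda$.

\emph{Step 1: choice of a point.} Let $\mu_0$ be the restriction of $\mu$ to $\{\lambda-1<|x|\leq\lambda,\ |g|\leq1\}$. On $B_{10\lambda}$ let
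\[
d\mu_*=e^{\lambda-|x|}\big(1+\big|\lambda-|x|\big|\big)^{-2}d\mu.
\]
By \eqref{exp}, $\mu_0$ has mass at least $1/2$ and $\mu_*$ has mass at most $C$. Write $\hat x=x/|x|$, and define the sectors $S(z,w)=\{x:\lambda|\hat x-\hat z|\leq w\}$.

For $L\geq1$, a sector $S(x,Lw)$ is covered by $CL^{n-1}$ sectors of angular diameter at most $w/\lambda$. By Fubini's theorem,
\[
\int\frac{\mu_*(S(z,Lw))}{\mu_0(S(z,w))}\,d\mu_0(z)\leq CL^{n-1}.
\]
Sum over $w=2^j$ and $L=2^l$, for $j,l\geq0$, with weights $(1+j)^{-2}2^{-nl}$. We find $z\in\spt\mu_0$ such that $p=\mu_0(S(z,1))>0$ and
\begin{equation}\label{typ}
\mu_*(S(z,Lw))\leq CL^n(1+\log w)^2\mu_0(S(z,w))\qquad(L,w\geq1).
\end{equation}
Note that $\mu_0(B(z,2))\geq p$.

Rotate so that $\hat z=e_1$, and put $z_t=z-te_1$ for $0\leq t\leq|z|$. For fixed $K$, the ball $B(z_t,K)$ lies in $S(z,C_K(1+t))$; when $t\geq\lambda/2$ we may take this sector to be the whole space. So \eqref{typ} with $w=1$ gives
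\begin{equation}\label{light}
\mu(B(z_t,K))\leq C_K(1+t)^{n+2}e^{-t}p.
\end{equation}

\emph{Step 2: an empty tube.} By \eqref{light} with $t=0$, Corollary \ref{dblball} applies to $B(z,s)$ for every $s\geq2$. Along a subsequence, the averages $g_{B(z,s)}$ converge to a number $\gamma\in[-1,1]$ that is independent of $s$. By Lemma \ref{blow}, along a further subsequence,
\[
p^{-1}u^+(z+\cdot)\to h^+,\qquad p^{-1}u^-(z+\cdot)\to e^\gamma h^-,\qquad\partial\Omega-z\to\{h=0\},
\]
where $h\not\equiv0$ is entire and harmonic. Its zero set is porous, so $h$ is a polynomial by Proposition \ref{WV}. Its derivatives of top order are constants, not all zero. Hence Lemma \ref{IF} gives $\omega_h(B(y,1))\geq c>0$ at every zero $y$ of $h$.

Fix $K=4n$. By \eqref{light}, there is $t_0$ such that $h$ has no zeros in $B(-te_1,K)$ for any $t\geq t_0$. Let $\pm$ be the sign of $h$ on this tube. Let $R$ be the least $t\geq t_0$ for which $B(z_t,K)$ meets $\partial\Omega$. It exists because $0\in\partial\Omega$, and $R\to\infty$ as $\lambda\to\infty$. Choose $y\in\partial\Omega\cap B(z_R,K)$ and put $B=B(y,2K)$.

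We have $u^\pm(z_{t_0})\geq cp$. Integrating \eqref{grad} along the axis of the tube gives $u^\pm(z_R)\geq cpe^{-R/4}$. By \eqref{cfms} and \eqref{light},
\begin{equation}\label{clash}
\omega^\pm(B)\geq cpe^{-R/4},\qquad\mu(B)\leq CR^{n+2}e^{-R}p.
\end{equation}
Since $\mu=\omega^+$, the sign must be negative.

\emph{Step 3: a bound for $f$ on $B$.} Let $x\in2B\cap\partial\Omega$. Put $D=\lambda-|x|=R+O(1)$ and $w=(\lambda D/(1+|x|))^{1/2}$. Considering $|x|\geq\lambda/2$ and $|x|<\lambda/2$ separately gives $1\leq w\leq CR$. Since $x$ is within $5K$ of the segment $[0,z]$ and $\lambda\leq D(1+|x|)$,
\[
\lambda|\hat x-\hat z|\leq C\lambda/(1+|x|)\leq Cw.
\]
(If $x=0$, take $\hat x=\hat z$.) We use the identity
\begin{equation}\label{polar}
|\xi-x|^2=(|\xi|-|x|)^2+|\xi||x||\hat\xi-\hat x|^2.
\end{equation}
For $\xi\in S(z,w)\cap\spt\mu_0$, it gives $|\xi-x|^2\leq D^2+CD$. So these points lie in $B_x=B(x,D+C_0)$ for a suitable constant $C_0$.

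Conversely, let $\xi\in B_x$ and $\sigma=\lambda+C_0-|\xi|\geq0$. We claim that $\xi\in S(z,C(1+\sigma)w)$. If $\sigma\geq\lambda/2$ or $|x|\leq1$, this sector is the whole space. Otherwise $|\xi|\geq\lambda/2$, and \eqref{polar} gives $|\xi||x||\hat\xi-\hat x|^2\leq2\sigma(D+C_0)$. Hence $\lambda^2|\hat\xi-\hat x|^2\leq C\sigma w^2$, which proves the claim.

Split $B_x$ according to the integer part of $\sigma$ and apply \eqref{typ}. This gives
\[
\mu(B_x)\leq C\sum_{l\geq1}l^2e^{-l}\mu_*(S(z,Clw))\leq C(\log R)^2\mu_0(S(z,w))\leq C(\log R)^2\mu_0(B_x).
\]
Since $|g|\leq1$ holds $\mu_0$-a.e.,
\[
|g_{B_x}|\leq1+\e\,\mu(B_x)/\mu_0(B_x)\leq C(\log R)^2.
\]
Also $\mu_0(S(z,w))\leq C\mu_*(S(z,w))\leq Cw^np$ by \eqref{typ}. Therefore $\mu(B_x)\leq CR^{n+1}p$.

Lemma \ref{JN} with $a=0$ now gives $\int_Bf^2d\mu\leq e^{C(\log R)^2}p$. By the Cauchy--Schwarz inequality and the second estimate in \eqref{clash},
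\[
\omega^-(B)=\int_Bf\,d\mu\leq e^{C(\log R)^2-R/2}p.
\]
For large $\lambda$ this contradicts the first estimate in \eqref{clash}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (B), combine Lemma \ref{caseB} with Proposition \ref{structure}. In case (A), Proposition \ref{finite} and Corollary \ref{dblball} allow us to apply Proposition \ref{homog}, with $X=\partial\Omega$, at every boundary point. Thus $\mu$ is locally uniformly doubling. By Corollary \ref{dblball}, $\delta(x,r)\to0$ locally uniformly, and Proposition \ref{structure} applies again.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} J. Azzam and M. Mourgoglou, \emph{Tangent measures of elliptic measure and applications}, Anal. PDE \textbf{12} (2019); arXiv:1708.03571.
\bibitem{AMTV} J. Azzam, M. Mourgoglou, X. Tolsa and A. Volberg, \emph{On a two-phase problem for harmonic measure in general domains}, Amer. J. Math. \textbf{141} (2019).
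\bibitem{B} M. Badger, \emph{Harmonic polynomials and tangent measures of harmonic measure}, Rev. Mat. Iberoam. \textbf{27} (2011); arXiv:0910.2591.
\bibitem{BET} M. Badger, M. Engelstein and T. Toro, \emph{Structure of sets which are well approximated by zero sets of harmonic polynomials}, Anal. PDE \textbf{10} (2017); arXiv:1509.03211.
\bibitem{H} W. K. Hayman, \emph{The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974).
\bibitem{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982).
\bibitem{KPT} C. Kenig, D. Preiss and T. Toro, \emph{Boundary structure and size in terms of interior and exterior harmonic measures in higher dimensions}, J. Amer. Math. Soc. \textbf{22} (2009).
\bibitem{KT} C. Kenig and T. Toro, \emph{Free boundary regularity below the continuous threshold: 2-phase problems}, J. Reine Angew. Math. \textbf{596} (2006).
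\bibitem{Le} H. Lewy, \emph{On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere}, Comm. Partial Differential Equations \textbf{2} (1977).
\bibitem{Lo} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: proof of Nadirashvili's conjecture and of the lower bound in Yau's conjecture}, Ann. of Math. \textbf{187} (2018).
\bibitem{MMNO} J. Mateu, P. Mattila, A. Nicolau and J. Orobitg, \emph{BMO for nondoubling measures}, Duke Math. J. \textbf{102} (2000).
\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{P} D. Preiss, \emph{Geometry of measures in $\RR^n$: distribution, rectifiability, and densities}, Ann. of Math. \textbf{125} (1987).
\bibitem{W} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993).
\end{thebibliography}
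\end{document}
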